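\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of the Bilateral Hardy-type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.-F. Chen estimated the optimal constant in the two-weight Hardy-type inequality on an interval, both for functions vanishing at the two ends and for functions of mean zero. We give short proofs of both theorems. In the first case, the upper estimate comes from one tangent-line inequality applied to the running maximum of the function. No splitting point, capacity or earlier Hardy inequality is used. The second case is deduced by duality. Our factors are no larger than Chen's, and the measures may have atoms. In the first case the same method also gives the sharp factor.
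\end{abstract}

\noindent{\it Key words and phrases.} Hardy-type inequality, bilateral boundary conditions, mean zero, running maximum, Bliss inequality.
\bigskip

The classical theory of weighted Hardy inequalities can be found in the books \cite{Maz} and \cite{OK}. Chen \cite{C1} obtained two-sided estimates of the optimal constant for two bilateral problems, in which the functions either vanish at both endpoints or have mean zero. These are his Theorems 1.6 and 2.6; all references to \cite{C1} are to the arXiv version. We reprove them, in a slightly stronger form, as Theorems \ref{T1} and \ref{T2}.

The first section treats vanishing endpoints. There the entire upper estimate is contained in Lemmas \ref{key} and \ref{upper}, which need only calculus and the inequalities of H\"older and Minkowski. The second section treats mean zero and uses, in addition, the Riesz--Thorin theorem. The third section, which is not needed for Chen's theorems, makes the factor of the first section sharp. Earlier proofs are compared with ours after each main theorem.

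\section{The case of two vanishing endpoints}

Let $I=(-M,N)$ with $M,N\le\infty$, and let $1<p,q<\infty$, with conjugate exponents $p',q'$. Let $\mu$ and $\nu$ be Borel measures on $I$, with $\nu$ $\sigma$-finite. The functions $f$ are real and locally absolutely continuous, and their values at the endpoints are understood as limits. We write $\|\cdot\|_{\mu,q}$ for the norm of $L^q(\mu)$, and $g^\pm=\max\{\pm g,0\}$. Denote by $A$ the optimal constant in
\begin{equation}\label{H1}
\|f\|_{\mu,q}\le A\,\|f'\|_{\nu,p},\qquad f(-M)=f(N)=0.
\end{equation}

Let $\nu^*$ be the absolutely continuous part of $\nu$, and put
\[
h=\Big(\frac{d\nu^*}{dx}\Big)^{-1/(p-1)}\in(0,\infty],\qquad \hat\nu=h\,dx,\qquad
u(x)=\hat\nu(-M,x],\qquad v(y)=\hat\nu[y,N).
\]
As in \cite{C1}, $f'$ is set to zero on a Lebesgue null set carrying the singular part of $\nu$; any other choice only enlarges the right side of \eqref{H1}. Thus $\|f'\|_{\nu,p}^p=\int|f'|^ph^{1-p}dx$. The functions $u$ and $v$ are positive and may be infinite. We use the conventions $1/\infty=0$, $1/0=\infty$ and $0\cdot\infty=0$. Chen's constants are
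\begin{align*}
B_*&=\sup_{x\le y}\ \mu[x,y]^{1/q}\big(u(x)^{1-p}+v(y)^{1-p}\big)^{-1/p},\\
B^*&=\sup_{x\le y}\ \mu[x,y]^{1/q}\big(u(x)^{-q/p'}+v(y)^{-q/p'}\big)^{-1/q},
\end{align*}
where $x,y\in I$. Finally, set
\[
r=\frac qp,\qquad K_p=\frac{p^p}{(p-1)^{p-1}},\qquad
k_{q,p}=\Big(1+\frac q{p'}\Big)^{1/q}\Big(1+\frac{p'}q\Big)^{1/p'}.
\]

The set $\{f>t\}$ lies between the first and the last point at which $f=t$. Its measure is therefore controlled by one term from the left and one from the right. The first lemma bounds the total contribution of the left term by the energy of the rising part of $f$.

\begin{lemma}\label{key}
Let $p\le q$, $f\ge0$ and $f(-M)=0$. For $0<t<T:=\sup f$, let $x_t$ be the first point at which $f=t$. Then
\begin{equation}\label{keyineq}
\int_0^T u(x_t)^{-q/p'}\,d(t^q)\le K_p\,\|(f')^+\|_{\nu,p}^q .
\end{equation}
\end{lemma}

\begin{proof}
Assume that the right side is finite. The running maximum $F(x)=\sup_{s\le x}f(s)$ satisfies $0\le F(y)-F(x)\le\int_x^y(f')^+$ for $x<y$. So it is locally absolutely continuous, with $0\le F'\le(f')^+$. Since $x_t\le x$ exactly when $t\le F(x)$, the left side of \eqref{keyineq} equals $\int u^{-q/p'}d(F^q)$. Only the initial interval $J$ on which $u<\infty$ contributes to this integral. On $J$ put
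\[
g=\frac{F'}h,\qquad w=\frac Fu,\qquad z=F^pu^{1-p},\qquad E(x)=\int_{-M}^x g^p\,du\le\|(f')^+\|_{\nu,p}^p .
\]
H\"older's inequality applied to $F(x)=\int_{-M}^xg\,du$ gives $z\le E$. In particular $z(-M)=0$. Differentiation gives
\[
u^{1-p}d(F^p)=pw^{p-1}g\,du,\qquad dz=\big(pw^{p-1}g-(p-1)w^p\big)du .
\]
Hence, for $\eta\in[0,1]$, the tangent-line inequality $p(\eta w)^{p-1}g-(p-1)(\eta w)^p\le g^p$ reads
\begin{equation}\label{tangent}
\eta^{p-1}(1-\eta)\,u^{1-p}d(F^p)+\eta^p\,dz\le dE .
\end{equation}
Take $\eta=1/p'$, for which $\eta^{p-1}(1-\eta)=1/K_p$, and multiply by $K_p\,rz^{r-1}$. Since $z\le E$ and $r\ge1$, we get
\[
u^{-q/p'}d(F^q)+(p-1)\,d(z^r)\le K_p\,rz^{r-1}dE\le K_p\,d(E^r).
\]
Integrate from $-M$ to a point $y\in J$, drop the term $(p-1)z(y)^r\ge0$, and let $y$ increase to the end of $J$.
\end{proof}

The upper estimate follows by applying this lemma from both ends.

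\begin{lemma}\label{upper}
For $p\le q$ we have $A\le K_p^{1/q}B_*$. Moreover, if $B^*<\infty$ and $f\ge0$ vanishes at both endpoints, then
\begin{equation}\label{signs}
\|f\|_{\mu,q}^q\le K_p\,(B^*)^q\big(\|(f')^+\|_{\nu,p}^q+\|(f')^-\|_{\nu,p}^q\big).
\end{equation}
\end{lemma}

\begin{proof}
Assume $B_*<\infty$. Replacing $f$ by $|f|$ in \eqref{H1}, we may take $f\ge0$. For $0<t<T=\sup f$, let $x_t$ and $y_t$ be the first and the last point at which $f=t$. Put $U(t)=u(x_t)^{1-p}$ and $V(t)=v(y_t)^{1-p}$. Then
\[
\mu\{f>t\}\le\mu[x_t,y_t]\le B_*^q\,\big(U(t)+V(t)\big)^r .
\]
Let $\|\cdot\|_r$ be the norm of $L^r((0,T),d(t^q))$. Lemma \ref{key} and its mirror image say that
\[
\|U\|_r\le K_p^{1/r}\|(f')^+\|_{\nu,p}^p,\qquad \|V\|_r\le K_p^{1/r}\|(f')^-\|_{\nu,p}^p .
\]
Therefore
\[
\|f\|_{\mu,q}^q=\int_0^T\mu\{f>t\}\,d(t^q)\le B_*^q\big(\|U\|_r+\|V\|_r\big)^r\le K_pB_*^q\,\|f'\|_{\nu,p}^q .
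\]
To obtain \eqref{signs}, integrate $\mu\{f>t\}\le(B^*)^q\big(U(t)^r+V(t)^r\big)$ instead.
\end{proof}

The lower estimate uses the usual test function, as in \cite{C1}. Put $h_n=\min\{h,n\}\one_{[-n,n]}$. Then $h_n$ is integrable, $h_n\uparrow h$, and $h_n^ph^{1-p}\le h_n$.

\begin{lemma}\label{lower}
For all $1<p,q<\infty$ we have $A\ge B_*$.
\end{lemma}

\begin{proof}
Fix $x\le y$. Define $u_n,v_n$ like $u,v$, with $h_n$ in place of $h$. For large $n$ let
\[
f=\min\{u_n/u_n(x),\ 1,\ v_n/v_n(y)\}.
\]
This function vanishes at both endpoints, equals $1$ on $[x,y]$, and has $\|f'\|_{\nu,p}^p\le u_n(x)^{1-p}+v_n(y)^{1-p}$. Insert it in \eqref{H1} and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{compare}
For $p\le q$ we have $B_*\le B^*\le2^{1/p-1/q}B_*$ and $K_p^{1/q}\le k_{q,p}$.
\end{lemma}

\begin{proof}
For the first assertion, apply
\begin{equation}\label{cr}
2^{1-r}(\alpha+\beta)^r\le\alpha^r+\beta^r\le(\alpha+\beta)^r
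\end{equation}
to $\alpha=u(x)^{1-p}$ and $\beta=v(y)^{1-p}$. For the second, $K_{1+s}=(1+s)(1+1/s)^s$ increases with $s>0$, and $q/p'\ge p-1$. So $k_{q,p}^q=K_{1+q/p'}\ge K_p$.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{T1}
The optimal constant $A$ in \eqref{H1} satisfies
\begin{enumerate}
\item[(1)] $A\le K_p^{1/q}B_*\le k_{q,p}B^*$ for $1<p\le q<\infty$;
\item[(2)] $A\ge B_*$ for $1<p,q<\infty$.
\end{enumerate}
If $p\le q$, then also $B_*\le B^*\le2^{1/p-1/q}B_*$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{upper}, \ref{lower} and \ref{compare}.
\end{proof}

This contains \cite[Theorem 1.6]{C1}, where the upper estimate is $k_{q,p}B^*$ and $\mu$ is assumed to have no atoms. The criterion itself, with larger factors, goes back to Gurka and to Opic and Kufner \cite[Section 8]{OK}.

We know of two earlier routes to the upper estimate. Chen cuts the interval at a point, compares $B^*$ with the constants of the two halves, and balances these by a continuity argument, which is where atoms are excluded. He then quotes the one-sided two-weight Hardy inequality for each half, and handles infinite $\hat\nu$ by approximation. The one-sided theorem has several recent proofs \cite{GP,Kan,LM,Sin}, any of which could be inserted at that step.

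The second route is Maz'ya's capacitary method (\cite[Section 2.3]{Maz}, \cite[Theorem 2]{Maz2}), which Chen used for $p=q=2$; see \cite[Section 1]{C2}. It builds a new variable from the co-area formula, compares that variable with the capacity of the level sets, and quotes the inequality of Hardy or of Bliss \cite{Bl}. Since $u(x)^{1-p}+v(y)^{1-p}$ is the $p$-capacity of $[x,y]$, this method also gives a bound in terms of $B_*$ for regular weights.

Our use of level sets is Maz'ya's idea, and \eqref{keyineq} is a one-dimensional capacitary inequality. For $p=q$, the use of \eqref{tangent} is a form of Elliott's proof of Hardy's inequality \cite{El}. The simplification lies in two steps. The running maximum removes the co-area construction, and the multiplier $rz^{r-1}$, together with $z\le E$, covers every $q\ge p$ in one line. As a result, neither the cutting argument nor any Hardy or Bliss inequality is needed as an input.

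Chen's extension to normed linear spaces \cite[Theorem 1.11]{C1} follows as it does in his paper.

\begin{corollary}
Let $\|f\|_{\mathbb B}=\sup_{g\in\mathcal G}\int|f|g\,d\mu$, where $\mathcal G$ is a family of nonnegative Borel functions. Theorem \ref{T1} remains true when $\|f\|_{\mu,q}$ is replaced by $\||f|^q\|_{\mathbb B}^{1/q}$ and $\mu[x,y]$ by $\|\one_{[x,y]}\|_{\mathbb B}$.
\end{corollary}

\begin{proof}
Each of the three constants is the supremum over $g\in\mathcal G$ of the corresponding constant for the measure $g\mu$.
\end{proof}

\section{The case of centered functions}

In this section $0<\mu(I)<\infty$, $\pi=\mu/\mu(I)$ and $\pi(f)=\int f\,d\pi$. The letter $A$ now denotes the optimal constant in
\begin{equation}\label{H2}
\|f-\pi(f)\|_{\mu,q}\le A\,\|f'\|_{\nu,p},\qquad f\in L^1(\mu),
\end{equation}
and the other two constants are
\begin{align*}
B_*&=\sup_{x<y}\ \hat\nu[x,y]^{1/p'}\big(\mu(-M,x]^{1-q'}+\mu[y,N)^{1-q'}\big)^{-1/q'},\\
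B^*&=\sup_{x<y}\ \hat\nu[x,y]^{1/p'}\big(\mu(-M,x]^{-p'/q}+\mu[y,N)^{-p'/q}\big)^{-1/p'}.
\end{align*}
These have the form of the constants of Section 1, with $\mu$ and $\hat\nu$ exchanged and $(p,q)$ replaced by $(q',p')$. The reason is that the primitive of a centered function vanishes at both ends. To keep the factor small in the duality argument, we need to know the cost of centering.

\begin{lemma}\label{center}
Let $1<a\le2$, $\|g\|_{\pi,a}\le1$ and $\psi=g-\pi(g)$. Then
\[
\|\psi\|_{\pi,a}^a\le2^{2-a},\qquad \|\psi^+\|_{\pi,a}\le1,\qquad\|\psi^-\|_{\pi,a}\le1 .
\]
\end{lemma}

\begin{proof}
By the Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL}, a linear operator with norm at most $2$ on complex $L^1$ and at most $1$ on complex $L^2$ has norm at most $2^{2/a-1}$ on $L^a$. Applied to $g\mapsto g-\pi(g)$, this gives the first bound.

For the others we may assume $m=\pi(g)>0$, since the case $m=0$ is trivial and $g$ may be replaced by $-g$. Then $\psi^+\le|g|$. Next,
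\[
\big((1-s)^+\big)^a\le|s|^a+a(1-s),\qquad s\in\mathbb R .
\]
For $s\ge1$ this is Bernoulli's inequality. For $0\le s\le1$ it follows from $(1-s)^a\le1-s$. For $s\le0$ it follows from $(1-s)^a-|s|^a\le a(1-s)^{a-1}\le a(1-s)$. Put $s=g/m$ and integrate. The linear term vanishes, which leaves $\|\psi^-\|_{\pi,a}\le\|g\|_{\pi,a}$.
\end{proof}

\begin{lemma}\label{upper2}
If $p\le q$ and $q\ge2$, then $A\le4^{1/p'}B^*$.
\end{lemma}

\begin{proof}
Assume $B^*<\infty$. By homogeneity we may take $\mu=\pi$. Put $a=q'$ and $b=p'$, so that $a\le2$ and $a\le b$. It suffices to treat functions $f$ that are constant near each endpoint. Indeed, first truncate the values of a general $f$, and then freeze it outside a compact subinterval. Neither step increases $|f'|$, and each is undone by dominated convergence for the means and Fatou's lemma for the norms.

(a) Let $W(x)=\pi(-M,x]$ and $Q(s)=\inf\{x:W(x)\ge s\}$. Then $Q(s)\le x$ exactly when $s\le W(x)$, so $Q$ carries Lebesgue measure on $(0,1)$ to $\pi$. Given $g$ with $\|g\|_{\pi,a}\le1$, put
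\[
\varphi=g\circ Q-\pi(g),\qquad G(s)=\int_0^s\varphi .
\]
Then $G(0)=G(1)=0$ and $G(W(x))=\int_{(-M,x]}(g-\pi(g))\,d\pi$. By Fubini's theorem,
\begin{equation}\label{dual}
\int(f-\pi(f))\,g\,d\pi=\int f\,(g-\pi(g))\,d\pi=-\int f'(x)\,G(W(x))\,dx .
\end{equation}

(b) Let $\lambda$ be the image of $\hat\nu$ under $W$, restricted to $(0,1)$. For $0<s\le t<1$, the set $\{s\le W\le t\}$ is an interval. Any two points $x<y$ of it satisfy $\pi(-M,x]\ge s$ and $\pi[y,N)\ge1-t$. Since $\hat\nu$ has no atoms, the definition of $B^*$ gives
\[
\lambda[s,t]\le(B^*)^b\big(s^{-b/a'}+(1-t)^{-b/a'}\big).
\]
So \eqref{signs} applies on $(0,1)$, with the measures $(\lambda,ds)$, the exponents $(a,b)$ and the present constant $B^*$. Apply it to $G^+$ and to $G^-$, and add. The result is
\[
\int|G\circ W|^b\,d\hat\nu=\int|G|^b\,d\lambda\le K_a(B^*)^b\sum_{i=1}^4n_i^b ,
\]
where $n_1,\dots,n_4$ are the $L^a(0,1)$ norms of $\varphi^\pm\one_{\{G>0\}}$ and $\varphi^\pm\one_{\{G<0\}}$. Lemma \ref{center} gives $n_i\le1$, and hence $\sum n_i^b\le\sum n_i^a\le2^{2-a}$. By the arithmetic--geometric mean inequality, $K_a^{1/a}=a^{1/a}(a')^{1/a'}\le2$. Thus
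\[
\|G\circ W\|_{\hat\nu,b}^b\le4(B^*)^b .
\]
By H\"older's inequality, \eqref{dual} is therefore at most $4^{1/b}B^*\|f'\|_{\nu,p}$. Take the supremum over $g$.
\end{proof}

\begin{lemma}\label{lower2}
For all $1<p,q<\infty$ we have $A\ge B_*$.
\end{lemma}

\begin{proof}
Fix $x<y$ such that $m_1=\mu(-M,x]$ and $m_2=\mu[y,N)$ are positive; the other pairs contribute zero to $B_*$. Let $f'=h_n\one_{[x,y]}$ and $L=\int_x^yh_n$, so that $\|f'\|_{\nu,p}^p\le L$. The function $f-\pi(f)$ equals a constant $c$ on $(-M,x]$ and equals $c+L$ on $[y,N)$. By H\"older's inequality and \eqref{H2},
\begin{align*}
L\le|c|+|c+L|&\le\big(m_1|c|^q+m_2|c+L|^q\big)^{1/q}\big(m_1^{1-q'}+m_2^{1-q'}\big)^{1/q'}\\
&\le A\,L^{1/p}\big(m_1^{1-q'}+m_2^{1-q'}\big)^{1/q'} .
\end{align*}
Divide by $L^{1/p}$ and let $n\to\infty$.
\end{proof}

Together these lemmas give the second main result.

\begin{theorem}\label{T2}
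The optimal constant $A$ in \eqref{H2} satisfies
\begin{enumerate}
\item[(1)] $A\le4^{1/p'}B^*$ for $1<p\le q<\infty$ with $q\ge2$, and in particular $A\le k_{2,p}B^*$ for $1<p\le2\le q<\infty$;
\item[(2)] $A\ge B_*$ for $1<p,q<\infty$.
\end{enumerate}
If $p\le q$, then also $B_*\le B^*\le2^{1/p-1/q}B_*$.
\end{theorem}

\begin{proof}
Use Lemmas \ref{upper2} and \ref{lower2}, and note that $k_{2,p}^{p'}=K_{1+p'/2}\ge K_2=4$ for $p\le2$. The last assertion is \eqref{cr} with exponent $p'/q'$, applied to $\mu(-M,x]^{1-q'}$ and $\mu[y,N)^{1-q'}$.
\end{proof}

This contains \cite[Theorem 2.6]{C1}, and it also allows atoms and exponents $p>2$. A criterion for \eqref{H2} in a different form was found by Chua and Wheeden \cite{CW}. For $p=q=2$, the exchange of $\mu$ and $\hat\nu$ is Chen's duality \cite[Section 1]{C2}. The last two bounds of Lemma \ref{center} are dual to the inequality $\|f-\pi(f)\|_{\pi,q}\le\|f\|_{\pi,q}$ for $f\ge0$ and $q\ge2$, which follows from \cite{AJS}.

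Our proof also fills a gap. In \cite{C1} the upper estimate is derived from a statement for general normed spaces (Lemma 2.3 and Theorem 2.9(1) there). That argument treats $\pi(f)$ as the mean of $f$ with respect to a reweighted measure $\mu_g=g\mu$, and the statement fails in that generality. For $p=2$ it would give
\[
\int(f-\pi(f))^2d\mu_g\le4D\,\|f'\|_{\nu,2}^2,\qquad
D=\sup_{x<y}\frac{\hat\nu[x,y]}{\mu_g(-M,x]^{-1}+\mu_g[y,N)^{-1}} .
\]
Take $\mu=\nu=dx$ on $(0,1)$, $g=\varepsilon+\varepsilon^{-1}\one_{(0,\varepsilon)}$ and $f(x)=x$. Then $D\le\sup_yy\,\mu_g[y,1)\le2\varepsilon$, while the left side is at least $(1/2-\varepsilon)^2$. This is a contradiction for $\varepsilon=1/100$. Theorem \ref{T2} shows that the $L^q$ conclusion is nevertheless correct.

\section{The sharp factor}

We return to \eqref{H1}. For $q>p$, Chen notes that the one-sided inequality holds with the smaller factor
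\[
\kappa_{q,p}=\beta^{1/q-1/p},\qquad
\beta=\frac{pq}{q-p}\,\mathrm B\Big(\frac q{q-p},\frac{p(q-1)}{q-p}\Big),
\]
which comes from Bliss's inequality \cite{Bl}. Here $\mathrm B$ is the Beta function. We obtain this factor by letting $\eta$ vary in \eqref{tangent}.

\begin{lemma}\label{sharp}
For $q>p$, Lemma \ref{key} holds with $\kappa_{q,p}^q=\beta^{1-r}$ in place of $K_p$.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma \ref{key}. The function
\[
\phi(\eta)=\big(\eta^{p-1}(1-\eta)\big)^{1/(r-1)},\qquad0\le\eta\le1,
\]
rises from $0$ to its maximum $m$ at $\eta=1/p'$ and then falls to $0$. Let $\eta_-\le\eta_+$ be its two continuous inverse branches on $[0,m]$. By Fubini's theorem and the definition of $\mathrm B$,
\[
\int_0^m(\eta_+^p-\eta_-^p)\,ds=\int_0^1\phi(\eta)\,d(\eta^p)=\frac\beta{r'},\qquad r'=\frac q{q-p}.
\]

Fix $y\in J$ and put $S=\int_{-M}^yu^{-q/p'}d(F^q)$. We may assume $S>0$. Then $z$ attains a positive maximum over $(-M,y]$ at some point $\theta$. Put $c=z(\theta)/m$. In \eqref{tangent}, take $\eta=\eta_+(z/c)$ on $(-M,\theta]$ and $\eta=\eta_-(z/c)$ on $(\theta,y]$. Then $\eta^{p-1}(1-\eta)=(z/c)^{r-1}$, and integration gives
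\[
E(y)\ge\frac{c^{1-r}S}r+c\int_0^m\eta_+^p\,ds-c\int_{z(y)/c}^m\eta_-^p\,ds
\ge\frac{c^{1-r}S}r+\frac{c\beta}{r'}\ge S^{1/r}\beta^{1/r'} .
\]
The last step is the arithmetic--geometric mean inequality. Hence $S\le\beta^{1-r}E(y)^r$, and we let $y$ increase to the end of $J$.
\end{proof}

\begin{theorem}
For $1<p<q<\infty$, the optimal constant in \eqref{H1} satisfies $B_*\le A\le\kappa_{q,p}B_*$, with $B_*$ as in Section 1.
\end{theorem}

\begin{proof}
Use Lemma \ref{sharp} in place of Lemma \ref{key} in the proof of Lemma \ref{upper}. The lower estimate is Lemma \ref{lower}.
\end{proof}

The factor cannot be reduced. On $(0,\infty)$, with $\nu=dx$ and $\mu[x,\infty)=x^{-q/p'}$, we have $B_*=B^*=1$. Apart from the condition at infinity, \eqref{H1} is then Bliss's inequality, whose optimal constant is $\kappa_{q,p}$. That condition costs nothing, because a bounded function can be cut off on $[R,2R]$ with additional energy $O(R^{1-p})$.

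Lemma \ref{sharp} is thus a proof of Bliss's inequality. Cutting at a maximum point is a device of Sz.-Nagy \cite{Na}. A different proof, by a special function, is due to Os\c{e}kowski \cite{Os} and is used in \cite{Kan}. Finally, the survey \cite{C2} quotes the mean-zero estimate with $\kappa_{2,p}$ in place of the factor $k_{2,p}$ stated in \cite{C1}. We do not prove that variant.

\begin{thebibliography}{99}\small

\bibitem{AJS} Abramovich, S., Jameson, G. and Sinnamon, G. (2004). Refining Jensen's inequality. Bull. Math. Soc. Sci. Math. Roumanie 47, 3--14.

\bibitem{BL} Bergh, J. and L\"ofstr\"om, J. (1976). {\it Interpolation Spaces: An Introduction}. Springer.

\bibitem{Bl} Bliss, G.A. (1930). An integral inequality. J. London Math. Soc. 5, 40--46.

\bibitem{C1} Chen, M.F. (2013). Bilateral Hardy-type inequalities. Acta Math. Sin. (Engl. Ser.) 29, 1--32. arXiv:1206.5074.

\bibitem{C2} Chen, M.F. (2015). Progress on Hardy-type inequalities. In {\it Festschrift Masatoshi Fukushima}, World Scientific. arXiv:1412.0076.

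\bibitem{CW} Chua, S.-K. and Wheeden, R.L. (2000). Sharp conditions for weighted 1-dimensional Poincar\'e inequalities. Indiana Univ. Math. J. 49, 143--175.

\bibitem{El} Elliott, E.B. (1926). A simple exposition of some recently proved facts as to convergency. J. London Math. Soc. 1, 93--96.

\bibitem{GP} Gogatishvili, A. and Pick, L. (2021). The two-weight Hardy inequality: a new elementary and universal proof. arXiv:2109.15011.

\bibitem{Kan} Kanjilal, S. (2026). Sharp constants and martingale proofs for two-weight Hardy inequalities with general measures. arXiv:2611.16007.

\bibitem{LM} Li, Y. and Mao, Y.-H. (2018). The optimal constant in generalized Hardy's inequality. arXiv:1808.04609.

\bibitem{Maz2} Maz'ya, V. (2008). Integral and isocapacitary inequalities. arXiv:0809.2511.

\bibitem{Maz} Maz'ya, V. (2011). {\it Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed. Springer.

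\bibitem{OK} Opic, B. and Kufner, A. (1990). {\it Hardy-type Inequalities}. Longman.

\bibitem{Os} Os\c{e}kowski, A. (2015). A new approach to Hardy-type inequalities. Arch. Math. 104, 165--176.

\bibitem{Sin} Sinnamon, G. (2022). Hardy inequalities in normal form. Trans. Amer. Math. Soc. 375, 961--995.

\bibitem{Na} Sz.-Nagy, B. (1941). \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung. Acta Sci. Math. (Szeged) 10, 64--74.

\end{thebibliography}
\end{document}
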